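# Mixed bubbles in strongly interacting one-dimensional Bose-Bose mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixed bubbles, domains of a binary mixture in equilibrium with one of its pure components, were predicted for weakly interacting bosons within the Bogoliubov approximation. We show that in one dimension they also occur at strong coupling. For equal masses we calculate the enthalpy near the Tonks-Girardeau limit to fifth order in the inverse couplings, the first order at which bubbles appear. Their window lies near the harmonic mean of the intraspecies couplings, and its relative width decays as $\gamma^{-4}$. The pure phase is the more repulsive component, opposite to the weak-coupling case. We also prove, from the many-body Hamiltonian, that in the limit of large interaction asymmetry mixed bubbles exist for any mass ratio and any coupling strength of the more repulsive component.

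---

Whether two quantum fluids mix is one of the basic questions about a mixture. For two Bose condensates the mean-field (MF) answer is simple: they mix if the interspecies coupling $g_{12}$ is below $g=\sqrt{g_{11}g_{22}}$, and otherwise they separate completely [1]. Naidon and Petrov found that quantum fluctuations open a third regime between these two [2]. When the masses or the intraspecies couplings differ, there is a window of $\delta g=g_{12}-g$ in which a mixed phase coexists with a pure one. In one dimension the relative width of this window grows as $\sqrt\gamma$, where $\gamma=mg/n\ll1$. They left its fate at strong coupling open.

Later work described finite bubbles on a ring, still with the Bogoliubov energy [3], and found MF routes to mixed bubbles in periodic potentials and spinor mixtures [4]. Partial miscibility is also known from MF treatments of Bose-Fermi mixtures [5–7] and of a condensate coupled to a Tonks-Girardeau (TG) gas [8]. When all three couplings are strong, the mixture maps at first order in $1/\gamma$ onto an XXZ spin chain [9]. Stability in this dilute limit has also been studied by the renormalization group [10]. The XXZ chain, like MF theory, passes directly from mixing to complete separation. Monte Carlo calculations at intermediate coupling have located the threshold for the symmetric mixture, $g_{11}=g_{22}$ [11].

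In this Letter we obtain the mixed-bubble regime in two limits that the Bogoliubov approximation cannot reach. The first is strong coupling at any asymmetry $\alpha=\sqrt{g_{22}/g_{11}}\neq1$. This result is perturbative: its coefficients are derived in closed form, and its remainder is estimated by power counting. The second is large $\alpha$ at any $g_{22}$, where the result is a theorem.

We consider, at zero temperature and with $\hbar=1$,

$$
\hat H=-\sum_i\frac{\partial_{x_i}^2}{2m_{\sigma_i}}+\sum_{i<j}g_{\sigma_i\sigma_j}\,\delta(x_i-x_j),\qquad g_{\sigma\sigma'}>0 . \tag{1}
$$

Let us begin with strong coupling and $m_1=m_2=1$. We work at fixed pressure $P$ and measure lengths in units of $1/k_F$, where $k_F=(3\pi P)^{1/3}$. The small parameters are the lengths $b_{\sigma\sigma'}=2/g_{\sigma\sigma'}$, which we combine into

$$
b=\frac{b_{11}+b_{22}}2,\qquad d=\frac{b_{11}-b_{22}}2,\qquad \delta b=b_{12}-b . \tag{2}
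$$

The phases follow from the convex envelope of the enthalpy per particle $h(s)$, where $s=(N_1-N_2)/N$. To first order the spin chain is an isotropic ferromagnet at $\delta b=0$, and $h(s)$ is then linear. Mixed bubbles require $h''(s)$ to change sign, so we need the first term in $h$ that is not quadratic in $s$.

The model is not integrable, but it has a very accurate approximate ground state. For ordered coordinates $x_1<\dots<x_N$, and labels $\sigma_j=\pm$ standing for components 1 and 2, take

$$
\Phi=\det_{j,k}\left[\exp\left(iky_j-\frac{bd}{4}\sigma_jk^2\right)\right],\qquad
y_j=x_j+\sum_{i<j}\beta_{\sigma_i}+\frac{\beta_{\sigma_j}}2, \tag{3}
$$

where $\beta_\pm=b\pm d$ and $k$ runs over a Fermi sea. The coordinates $y_j$ are those of the familiar hard-rod mapping [12], here with negative, species-dependent rod lengths. The new ingredient is the factor that correlates species with momentum. It keeps the wave function continuous, through third order, when two unlike atoms pass each other.

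For $\delta b=O(b^3)$, the function (3) violates the contact conditions only at third order. A stationary expression for the energy then gives fifth-order accuracy (Supplemental Material, Sec. I). The result is

$$
h(s)=\frac{1+s}2h_1+\frac{1-s}2h_2+\frac P2(1-s^2)\,(\delta b_0-\delta b-\Delta\,s)+O(b^6), \tag{4}
$$

valid for $\delta b-\delta b_0=O(b^5)$. Here $h_1$ and $h_2$ are the enthalpies of the pure gases, and

$$
\delta b_0=-\frac{bd^2}3+\frac{b^3d^2}5+\frac{7bd^4}{45},\qquad \Delta=\frac{2}{45}\,b^2d^3 . \tag{5}
$$

The calculation reproduces, through fifth order, both the Lieb-Liniger equation of state [13] and McGuire's exact impurity energy [14]. The cubic term is needed for the second agreement.

Take $\alpha>1$, so that $\Delta>0$, and write $A=\delta b_0-\delta b$. Then $h''=P(3\Delta s-A)$, and there are three cases.

- For $A<-3\Delta$ the enthalpy is convex and the components mix.
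- For $A>\Delta$ it lies above its chord and they separate completely.
- In between, the tangent drawn from $s=-1$ touches $h$ at the minimum of $(1-s)(A-\Delta s)$, which is $s_*=(A+\Delta)/2\Delta$. The mixed phase $s_*$ coexists with the pure phase 2.

To express this through the couplings, we restore the mass and define

$$
g_h=\frac{2g_{11}g_{22}}{g_{11}+g_{22}},\qquad \eta=\frac{|g_{22}-g_{11}|}{g_{22}+g_{11}},\qquad t=\frac{2k_F}{mg_h}.
$$

To leading order $t=2\pi/\gamma$, now with $\gamma=mg_h/n$. Mixed bubbles exist for $g_{\min}<g_{12}<g_{\max}$, where, at fixed $\eta>0$ and up to $O(t^5)$,

$$
\frac{g_h}{g_{\min}}=1-\frac{\eta^2t^2}3+\left(\frac{\eta^2}5+\frac{2\eta^3}{15}+\frac{7\eta^4}{45}\right)t^4, \tag{6}
$$

$$
\frac{g_h}{g_{\max}}=1-\frac{\eta^2t^2}3+\left(\frac{\eta^2}5-\frac{2\eta^3}{45}+\frac{7\eta^4}{45}\right)t^4. \tag{7}
$$

The relative width of the window is

$$
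\frac{g_{\max}-g_{\min}}{g_h}\simeq\frac{8}{45}\eta^3t^4\simeq\frac{128\pi^4}{45}\frac{\eta^3}{\gamma^4}. \tag{8}
$$

The fraction of the less repulsive atoms in the mixed phase is $(g_{12}-g_{\min})/(g_{\max}-g_{\min})$.

Two features could not be guessed from weak coupling. First, the widening with $\gamma$ found in Ref. [2] does not continue. At fixed $\alpha$ the relative width vanishes at both small and large $\gamma$. Second, the two components exchange roles. For $g_{22}>g_{11}$ the mixed phase coexists with pure 1 at weak coupling [2], but with pure 2 at strong coupling.

We now turn to large asymmetry, where the window is wide. The masses are arbitrary, and $\mathcal E(n)$ denotes the exact Lieb-Liniger energy density of component 2.

**Theorem.** *Fix $m_1$, $m_2$, $0<g_{22}\le\infty$, the chemical potential $\mu_2$, and constants $\lambda,\nu>0$. Set $g_{11}=\epsilon^2$, $g_{12}=\epsilon\lambda$ and $\mu_1=\epsilon\nu$. Then the ground-state pressure $P_\epsilon$ of (1), in the thermodynamic limit, satisfies*

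$$
\lim_{\epsilon\to0}P_\epsilon=\max_{v,n\ge0}\left[\nu v-\frac{v^2}2-\lambda vn+\mu_2n-\mathcal E(n)\right]. \tag{9}
$$

*Let $n_P$ be the density of pure 2 at the pressure $P=\nu^2/2$ of pure 1. For every $0<\lambda<\nu/n_P$ there is a value of $\mu_2$ at which the maximum is attained both at the pure phase $(v,n)=(\nu,0)$ and at a mixed phase with $v>0$ and $n>0$.*

Here $v=\epsilon n_1$ and $n=n_2$. The proof is in Sec. II of the Supplemental Material. For $g_{22}=\infty$ the functional in (9) is the MF functional of Ref. [6], which is thereby shown to be asymptotically exact.

Write $\mathcal E=n^3e(\gamma_2)/2m_2$ with $\gamma_2=m_2g_{22}/n$, and evaluate $\gamma_2$ at $n_P$. The theorem then gives mixed bubbles throughout

$$
-1<\frac{\delta g}{g}<\sqrt{\frac{2e(\gamma_2)}{\gamma_2}-e'(\gamma_2)}-1 . \tag{10}
$$

For $\gamma_2\ll1$ the upper end is $-\sqrt{\gamma_2}/3\pi$. This is exactly the $\alpha\to\infty$ limit of the Bogoliubov boundary of Ref. [2], for any mass ratio. The lower Bogoliubov boundary diverges in that limit, for equal masses as $-\sqrt{\alpha\gamma_2}/4\pi$. Equation (10) shows that the true window instead extends down to $g_{12}/g=0$. For $\gamma_2\gg1$ the upper end becomes $g_{12}=\pi\sqrt{2g_{11}n_P/3m_2}$.

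The large-asymmetry regime is the natural one for experiments, since it needs no fine tuning of $g_{12}$. The window (8) is narrow, and Eqs. (6) and (7) are better suited as benchmarks for numerical methods. We have not determined the phase diagram when both $\alpha$ and $\gamma$ are of order one. In particular, it remains open where and how the two coexistence scenarios turn into each other.

---

# Supplemental Material

## I. The enthalpy at strong coupling

We count $d$ as first order and $\delta b$ as third order in $b$.

### A. Stationary expression for the energy

In the ordered sector the exact ground state $\Psi_{\sigma_1\dots\sigma_N}(x)$ obeys the free Schrödinger equation. At $r=x_{j+1}-x_j=0$ it satisfies

$$
\Psi=\hat b_j\Psi' , \tag{S1}
$$

where the prime denotes $\partial_r$ at fixed center of mass of the pair. The operator $\hat b_j$ acts on $\sigma_j,\sigma_{j+1}$. It equals $b_{11}$ on $|{+}{+}\rangle$, $b_{22}$ on $|{-}{-}\rangle$, and $b_{12}$ on $|{+}{-}\rangle+|{-}{+}\rangle$. It vanishes on $|{+}{-}\rangle-|{-}{+}\rangle$, which expresses continuity.

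Let $\Phi$ be any solution of the free equation with energy $E_0$, and define its mismatch $M_j=\Phi-\hat b_j\Phi'$. Green's identity gives the exact relation

$$
E-E_0=\frac{\sum_j\int_{x_j=x_{j+1}}\Psi'^{\dagger}M_j}{\langle\Psi|\Phi\rangle}. \tag{S2}
$$

Replacing $\Psi$ by $\Phi$ leaves an error of second order in the mismatch, as in Kohn's variational principle [15]. We estimate this error in Sec. I D.

### B. Reduction to pairs

Take $N$ odd, and let $k$ in Eq. (3) fill the Fermi sea of a ring of length

$$
L'=L+N_1b_{11}+N_2b_{22}.
$$

Then $\Phi$ solves the free equation with the TG energy $E_0(L')$. It is also periodic on the physical ring. Indeed, carrying one atom around the ring permutes the $y_j$ cyclically modulo $L'$ and shifts them all by the same amount, and the total momentum is zero. For $b\to0$ its spin part is the fully symmetric ground state of the ferromagnetic chain. We set $k_F=\pi N/L'=1$.

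In the variables $(y,\sigma)$, $\Phi$ is a Slater determinant of the orbitals $e^{iky}\chi_k(\sigma)$, projected onto fixed $N_1$, where

$$
\chi_k(\sigma)=\frac{e^{\sigma\phi_k}}{\sqrt{2\cosh2\phi_k}},\qquad \phi_k=\phi-\frac{bd}4k^2 .
$$

We choose $\phi$ so that the mean polarization is $s$. The projection then does not affect local averages in the thermodynamic limit. The polarization of orbital $k$ is

$$
s_k=\tanh2\phi_k=s-\frac{bd}2(1-s^2)\left(k^2-\frac13\right)+O(b^4). \tag{S3}
$$

The physical domain excludes separations $y_{j+1}-y_j$ smaller than a length of order $b$. There $|\Phi|^2=O(b^2)$, so lifting this restriction changes local averages by a relative amount $O(b^3)$. Since $M_j=O(b^3)$, as shown below, this affects the energy only at sixth order. Moreover, exchanging $\sigma_j$ and $\sigma_{j+1}$ leaves all other $y_i$ unchanged. The numerator of (S2) is therefore the average of a two-body operator, and Wick's theorem applies.

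For two orbitals put $K=k+k'$, $q=(k'-k)/2$ and $u=dK/2$. Up to a phase common to all spin components, their wave function for $r>0$ is $(2/L')f$, with

$$
f_{\sigma\sigma}=\chi_k(\sigma)\chi_{k'}(\sigma)\sin q(r+\beta_\sigma),\qquad
f_{\tau,-\tau}=Ce^{i\tau u}\sin q\,[r+b(1-i\tau u)], \tag{S4}
$$

where $C^2=\frac14\sqrt{(1-s_k^2)(1-s_{k'}^2)}$. The phase $e^{i\tau u}$ arises because the pair's center in $y$ is shifted by $\tau d/2$. The imaginary shift of $r$ comes from $\chi_k(\tau)\chi_{k'}(-\tau)=Ce^{\tau bdKq/2}$. Summing over pairs and integrating over their centers gives

$$
\frac{E-E_0}N=\frac4{NL'}\sum_{k<k'}f'^\dagger(f-\hat bf')\big|_{r=0}=\frac2\pi\left\langle f'^\dagger(f-\hat bf')\right\rangle , \tag{S5}
$$

where $\langle\cdots\rangle$ averages $k$ and $k'$ independently over $[-1,1]$.

### C. Expansion to fifth order

Like atoms contribute to (S5), per unit weight $\chi_k^2\chi_{k'}^2$,

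$$
W_\sigma=q\cos q\beta_\sigma\,(\sin q\beta_\sigma-q\beta_\sigma\cos q\beta_\sigma)\simeq\frac{q^4\beta_\sigma^3}3-\frac{q^6\beta_\sigma^5}5 . \tag{S6}
$$

For unlike atoms write $f_{\tau,-\tau}=C(S+i\tau I)$ with real $S$ and $I$. With $z=qb$, at $r=0$,

$$
\begin{aligned}
S&\simeq z\left(1+\frac{u^2}2-\frac{u^4}8\right)-\frac{z^3}6\left(1-\frac{u^2}2\right)+\frac{z^5}{120},& I&\simeq\frac{zu(u^2+z^2)}3,\\
\frac{S'}q&\simeq1-\frac{u^2+z^2}2+\frac{u^4+z^4}{24}-\frac{u^2z^2}4,& \frac{I'}q&\simeq u .
\end{aligned}
$$

The discontinuity $I$ is of fourth order; this is what fixes the coefficient $bd/4$ in Eq. (3). The remaining mismatch $S-b_{12}S'$ is of third order. Per unit weight $2C^2$, unlike atoms contribute

$$
\begin{aligned}
W_\perp&=S'(S-b_{12}S')+I'I\\
&\simeq q^2\left[bu^2+\frac{q^2b^3}3-\frac{bu^4}3-\frac{q^4b^5}5-\delta b\,(1-u^2-q^2b^2)\right].
\end{aligned} \tag{S7}
$$

The difference $T=W_\perp-(W_++W_-)/2$ has the third- and fifth-order parts

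$$
\begin{aligned}
T_3&=q^2(bd^2kk'-\delta b),\\
T_5&=q^2\left[-\frac{bu^4}3+q^4(2b^3d^2+bd^4)+\delta b\,(u^2+q^2b^2)\right].
\end{aligned} \tag{S8}
$$

By Eq. (S3), the weights are, to second order, those of two independent spins with polarization

$$
\tilde s=s-\frac{bd}4(1-s^2)\,Y,\qquad Y=k^2+k'^2-\frac23 .
$$

The quantity to be averaged in (S5) is therefore

$$
\frac{1+\tilde s}2W_++\frac{1-\tilde s}2W_-+\frac{1-\tilde s^2}2T . \tag{S9}
$$

We now pass to fixed pressure. The enthalpy is the minimum over $L'$ of $E+PL'-P(N_1b_{11}+N_2b_{22})$. Since $E-E_0=O(b^3)$, it can be evaluated at the minimum of $E_0+PL'$ with an error $O(b^6)$. There $k_F^3=3\pi P$, so the prefactor in (S5) is $6P$, and $E_0+PL'=N/2$.

Expanding (S9) to first order in $\tilde s-s$ gives

$$
h=\frac{1+s}2h_++\frac{1-s}2h_-+\frac P2(1-s^2)F(s),
$$

where $h_+\equiv h_1$, $h_-\equiv h_2$, and

$$
\begin{aligned}
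h_\sigma&=\frac12-P\beta_\sigma+6P\langle W_\sigma\rangle,\\
F(s)&=6\langle T_3+T_5\rangle-bd\,(3b^2d+d^3)\langle Yq^4\rangle+3s\,bd\,\langle YT_3\rangle .
\end{aligned}
$$

The required averages follow from $\langle k^{2l}\rangle=1/(2l+1)$:

$$
\begin{gathered}
\langle q^2\rangle=\tfrac16,\qquad\langle q^4\rangle=\tfrac1{15},\qquad\langle q^6\rangle=\tfrac1{28},\\
\langle q^2kk'\rangle=-\tfrac1{18},\qquad\langle q^2K^2\rangle=\tfrac2{45},\qquad\langle q^2K^4\rangle=\tfrac4{105},\\
\langle Yq^2\rangle=\tfrac2{45},\qquad\langle Yq^4\rangle=\tfrac2{63},\qquad\langle Yq^2kk'\rangle=-\tfrac4{135}.
\end{gathered}
$$

They give

$$
h_\sigma=\frac12-P\left(\beta_\sigma-\frac2{15}\beta_\sigma^3+\frac3{70}\beta_\sigma^5\right), \tag{S10}
$$

$$
\begin{aligned}
F(s)={}&-\delta b\left(1-\frac{2b^2}5-\frac{d^2}{15}\right)-\frac{bd^2}3+\frac{b^3d^2}3+\frac{8bd^4}{45}\\
&-\frac{2}{15}\,s\,bd\left(\delta b+\frac{2bd^2}3\right).
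\end{aligned} \tag{S11}
$$

Through fourth order $F$ is independent of $s$, so no mixed bubbles occur at that accuracy. It vanishes to that order at $\delta b=-bd^2/3$. Inserting this value into the fifth-order terms of (S11) yields Eqs. (4) and (5).

### D. Neglected terms

The error of Sec. I A is a second-order sum over intermediate states, which are of two kinds.

States with an excited Fermi sea have energies of order one and amplitudes $O(b^3)$. They contribute $O(b^6)$. There is no infrared enhancement, because the energy of a phonon and the squared amplitude for creating it are both proportional to its momentum.

Pure spin excitations need more care, since their energies are only $O(b)$. At third order their amplitude is given by the spin operator

$$
\sum_j\left[\frac{\langle W_++W_-\rangle}2+\frac{\langle W_+-W_-\rangle}4(\sigma_j+\sigma_{j+1})+\frac{\langle T_3\rangle}2(1-\sigma_j\sigma_{j+1})\right].
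$$

The first two terms are conserved and excite nothing. In the last one, $\langle T_3\rangle=-(\delta b+bd^2/3)/6$ is $O(b^5)$ throughout the bubble window. The amplitude is thus at most $O(b^4)$, and the contribution is $O(b^7)$.

At long wavelengths this sum must be resummed into the zero-point energy of the spin wave. For a chain with exchange $J$ and potential curvature $U$, that energy is of order $U^{3/2}J^{-1/2}$. Here $J\sim b$. Spin waves are much slower than sound, so $U$ is the curvature at fixed pressure, $h''\sim b^5$. The result is again $O(b^7)$. This term is the counterpart of the soft Bogoliubov branch dropped in Ref. [2].

### E. Comparison with exact results

*Pure gas.* In the Bethe equations of Ref. [13] the scattering phase is $2\arctan[(k-k')\beta/2]$. Its linear term replaces $L$ by $L'$. Its next two terms shift the energy per particle by

$$
\frac1{2\pi}\left\langle\frac{(k-k')^4\beta^3}{12}-\frac{(k-k')^6\beta^5}{80}\right\rangle=P\left(\frac{2\beta^3}{15}-\frac{3\beta^5}{70}\right),
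$$

in agreement with (S10).

*Impurity in a TG gas.* A single atom 1 in pure 2 has chemical potential $\mu_1=h_1+2PF(-1)$. No pair of spin waves can be created in this case, so (S11) holds for any $\delta b=O(b^3)$. For $b_{22}=0$ we have $d=b$, and the separate dependences on $b$ and $\delta b$ combine into

$$
\mu_1=\frac12-P\left(2b_{12}-\frac25b_{12}^3+\frac6{35}b_{12}^5\right). \tag{S12}
$$

McGuire's exact result [14] is

$$
\mu_1=\frac1\pi\left[y-\frac{\pi y^2}2+(1+y^2)\arctan y\right],\qquad y=\frac1{b_{12}} .
$$

Its expansion, with $P=1/3\pi$, is precisely (S12). Both $s$-dependent terms of (S11) enter this comparison.

*Independence of $b_{11}$.* The energy of one atom 1 cannot depend on $b_{11}$, whatever the value of $b_{22}$. Changing $b_{11}$ by $2\varepsilon$ changes $(b,d,\delta b)$ by $(\varepsilon,\varepsilon,-\varepsilon)$. Through second order, Eqs. (S10) and (S11) give

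$$
\frac1{2P}\frac{d\mu_1}{d\varepsilon}=\frac25(b+d)^2-\frac{2b^2}5-\frac{d^2}{15}-\frac{d^2}3-\frac{2bd}3-\frac{2bd}{15}=0,
$$

as required.

## II. Proof of the theorem

### A. The pressure

We use the standard method of dividing the system into boxes, as in the van der Waals limit of Ref. [16]. Let $p(\mu)=\max_n[\mu n-\mathcal E(n)]$. The right-hand side of Eq. (9) is

$$
P_0=\max_{v\ge0}\left[\nu v-\frac{v^2}2+p(\mu_2-\lambda v)\right].
$$

*Lower bound.* On a ring, put all atoms 1 in the constant orbital and the atoms 2 in their Lieb-Liniger ground state. In the thermodynamic limit this state has energy density $v^2/2+\lambda vn+\mathcal E(n)$. Hence $P_\epsilon\ge P_0$.

*Upper bound.* Divide the system into intervals of length $\ell$ with Neumann conditions, which can only lower the energy. In an interval containing $N_1$ and $N_2$ atoms, write $\hat H=\hat H_2+\sum_{i=1}^{N_1}\hat h_i$. Here $\hat H_2$ is the Hamiltonian of component 2 alone. The operator $\hat h_i$ contains the kinetic energy of atom $i$, its interaction with the atoms 2, and half of its interaction with the other atoms 1.

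With the other positions fixed, $\hat h_i$ describes one particle among repulsive delta functions of total strength

$$
W=\frac{\epsilon^2(N_1-1)}2+\epsilon\lambda N_2 .
$$

For any function $f$ and any points $x,y$ of the interval, $|f(x)|\le|f(y)|+\sqrt\ell\,\|f'\|$. For $W>0$ the Cauchy-Schwarz inequality then gives

$$
|f(x)|^2\le\left(\frac1W+2m_1\ell\right)\left(W|f(y)|^2+\frac{\|f'\|^2}{2m_1}\right).
$$

Integrate over $x$, and average $y$ over the delta functions with weights proportional to their strengths. This yields

$$
\hat h_i\ge\omega\equiv\frac{W/\ell}{1+2m_1\ell W}=\frac W\ell\,(1-2m_1\ell^2\omega), \tag{S13}
$$

which also holds trivially for $W=0$.

Take $\epsilon$ small enough that $\theta=2m_1\ell^2\epsilon\nu<1$. Either $\omega\ge\epsilon\nu$, or (S13) implies $\omega\ge(1-\theta)W/\ell$. Put

$$
v=\frac{\epsilon N_1}\ell,\qquad n=\frac{N_2}\ell,\qquad \nu'=\frac{\nu}{1-\theta}+\frac{\epsilon}{2\ell}.
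$$

In both cases,

$$
\frac{N_1(\omega-\epsilon\nu)}\ell\ge\min\left\{0,\;(1-\theta)\,v\left(\frac v2+\lambda n-\nu'\right)\right\}\ge-\frac{(\nu'-\lambda n)_+^2}2 ,
$$

where $(x)_+=\max(x,0)$. This holds for all particle numbers. Since $(x)_+^2/2=\max_{v\ge0}(xv-v^2/2)$, we obtain

$$
P_\epsilon\le\max_{v\ge0}\left[\nu'v-\frac{v^2}2+p_\ell(\mu_2-\lambda v)\right], \tag{S14}
$$

where $p_\ell$ is the zero-temperature pressure of component 2 in the Neumann interval.

We use one known fact: the thermodynamic limit of the Lieb-Liniger gas is independent of boundary conditions, so $p_\ell(\mu)\to p(\mu)$ as $\ell\to\infty$ [17]. These functions are nondecreasing and vanish for $\mu\le0$, and $p$ is continuous. The convergence is therefore uniform for $\mu\le\mu_2$. Letting first $\epsilon\to0$ and then $\ell\to\infty$ in (S14) gives $\limsup P_\epsilon\le P_0$, which proves Eq. (9).

### B. Mixed-bubble regime

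The maximum over $v$ in Eq. (9) is attained at $v=(\nu-\lambda n)_+$. What remains is

$$
P_0=\frac{\nu^2}2+\max_{n\ge0}\,n\,[\mu_2-G(n)],\qquad
G(n)=\frac{\mathcal E(n)+\nu^2/2-(\nu-\lambda n)_+^2/2}{n}.
$$

The pure phase 1 is the only maximizer for $\mu_2<\mu_*=\inf G$. At $\mu_2=\mu_*$ it coexists with the minimizers of $G$. In terms of the Lieb-Liniger pressure $P_{\rm LL}=n\mathcal E'-\mathcal E$,

$$
n^2G'(n)=P_{\rm LL}(n)-\frac12\min(\lambda^2n^2,\nu^2). \tag{S15}
$$

Convexity of $\mathcal E$ and the TG bound $\mathcal E\le\pi^2n^3/6m_2$ give $P_{\rm LL}(n)\le\mathcal E(2n)=O(n^3)$. Thus $G'<0$ at small $n$.

If $\lambda<\nu/n_P$, then $P_{\rm LL}(n)>\nu^2/2$ for all $n\ge\nu/\lambda$, and so $G'>0$ there. Every minimizer of $G$ therefore lies strictly between $0$ and $\nu/\lambda$. It is a mixed phase, whose densities obey

$$
P_{\rm LL}(n)=\frac{\lambda^2n^2}2,\qquad v=\nu-\lambda n>0 .
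$$

This completes the proof. Equation (10) follows from $g_{12}/g=\lambda/\sqrt{g_{22}}$ and $P_{\rm LL}=n^3(2e-\gamma_2e')/2m_2$.

Two remarks delimit this result. First, the pressure is convex in the chemical potentials, so the true densities converge to those of the limiting problem wherever its maximizer is unique. The theorem thus gives a density jump in the limit $\epsilon\to0$. It does not exclude a rounding of that jump over an interval of $\mu_2$ that shrinks with $\epsilon$.

Second, suppose that $P_{\rm LL}(n)/n^2$ increases with $n$. Then (S15) changes sign only once. For $\lambda\ge\nu/n_P$ the minimizer is the pure phase 2, so the upper end of (10) is sharp. This monotonicity holds for $g_{22}=\infty$ and in the weak- and strong-coupling expansions. We have not proved it for all $\gamma_2$, and the existence statement does not use it.
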